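\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\ca{\mathcal{A}}
\def\ct{\mathcal{T}}
\def\eps{\varepsilon}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\ld}[1]{\operatorname{LD}(#1)}
\newcommand{\od}[1]{\operatorname{OD}(#1)}
\newcommand{\bd}[1]{\operatorname{BD}(#1)}
\newcommand{\scp}[1]{\operatorname{SC}(#1)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof that Shifts Restore Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Peled showed that a measurable function on a Polish group is continuous iff a single second countable topology makes all of its shifts continuous. We give a short, self-contained proof of this criterion, including its local versions, for all three kinds of measurability he considered (Haar, Baire, and universal in Abelian groups). One elementary lemma reduces every case to the fact that a set which misses arbitrarily small translates of itself is negligible. No form of Lusin's theorem and no density theorem is needed.

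We also derive from the criterion Peled's dichotomy for stationary stochastic processes.
\end{abstract}
\maketitle

\section{Introduction}

It is classical that a measurable additive function on the line is continuous, and that this follows in a few lines from Steinhaus' theorem. Peled \cite{PE} found a much more general criterion in which no functional equation appears: a measurable function on a Polish group is continuous as soon as some second countable topology, however unrelated to that of the group, makes all its shifts continuous. In this article we show that the general criterion is also only a few lines away from Steinhaus' theorem.

We prove the criterion at full strength. This includes the local versions, in which one shifts only by elements of a measurable set $S$ and restricts the shifts to an arbitrary, possibly non-measurable, set $T$ (theorems \ref{line_measure} and \ref{line_category}). It also includes all three settings of \cite{PE}: Haar measurable functions on locally compact groups, universally measurable functions on Abelian groups, and functions with the Baire property (theorems \ref{group_measure}, \ref{group_universal} and \ref{group_category}).

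The proof in \cite{PE} starts from uniform versions of Lusin's theorem, which give one large set on which uncountably many shifts are continuous. For general target spaces these require a topology on a space of continuous functions. The cases then separate. For category one constructs a canonical representative of the function, and for measure one estimates an intersection of infinitely many translates of the large set. We replace all these steps by lemma \ref{main_lemma}, which mentions neither measure nor category. It says that if $x$ is a discontinuity point, then $S\cap(x-T)$ is covered by countably many measurable sets, each of which misses arbitrarily small translates of itself. Such sets are negligible by classical theorems of Steinhaus and Weil, of Piccard and Pettis, and of Christensen. We include the short proofs of these theorems, so that only the basic properties of measure and category are assumed.

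The proof of the criterion is complete at the end of section \ref{group_section}. In section \ref{process_section} we deduce from it the versions in which each shift may be changed on a negligible set, and the dichotomy for stationary processes (theorems \ref{ae_thm} and \ref{stationary_thm}).

We know of no proof of the full criterion other than Peled's, but several works are close to it. The sets $A_n$ in lemma \ref{main_lemma}, and the reason they are measurable, are implicit in lemmas 3 and 8 of \cite{PE}, which follow Tsirelson \cite{TS}. Shulman, Todorov and Turowska \cite{STT} showed that $f$ is continuous iff $f(s-t)$ is $\omega$-continuous, on a second countable locally compact Abelian group. Vershik, Zatitskiy and Petrov (proposition 5 in \cite{VZP}) proved a similar statement, up to null sets, for virtual continuity on compact groups. Their proof approximates by step functions and applies a Steinhaus argument to one rectangle. Both results are global, concern Haar measure only, and assume a regularity in the two variables jointly. Countable covers of the same kind are combined with the theorems of Weil and Pettis by Meyerovitch and Solan \cite{MS} and by Rosendal \cite{RO2} to prove continuity of cocycles. Testing a set against a null sequence goes back to Kestelman \cite{KE} and Borwein and Ditor \cite{BD}; see also \cite{BO}. What we add is the passage from $A_n$ to the sets $N_n$ of lemma \ref{main_lemma}. It works directly at the given point, requires no measurability in the variable $t$, and is the same in all three settings.

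\section{Definitions, theorems and remarks}

We state the theorems first on $\R$, and for other groups in section \ref{group_section}. The definitions and lemmas are general from the start, since this costs nothing. Throughout, $G$ is a metrizable topological group and $X$ is a metrizable space. We write $G$ additively, with $x-t:=x+(-t)$, but we do not assume that it is Abelian unless we say so.

\begin{definition}[\cite{PE}]
Let $S,T\subset G$. A function $f:G\to X$ is \emph{$(S,T)$ shift continuous} if $T$ carries a second countable topology $\ct$ in which all the functions $t\mapsto f(s+t)$, $s\in S$, are continuous.
\end{definition}

We keep the notation of \cite{PE}. Lebesgue measure and outer measure are denoted by $\mes$ and $\mes^*$. In the following table $I$ is an interval centered at $y$ whose length tends to $0$.

\begin{center}
\begin{tabular}{|ll|}
\hline
$y\in\ld{A}$ & if $\mes(A\cap I)/\mes(I)\to1$\\
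$y\in\od{A}$ & if $\mes^*(A\cap I)/\mes(I)\to1$\\
$y\in\bd{A}$ & if $V\setminus A$ is of first category for some open $V\ni y$\\
$y\in\scp{A}$ & if $V\cap A$ is of second category for every open $V\ni y$\\
\hline
\end{tabular}
\end{center}

The next two statements contain theorems 1 and 2 of \cite{PE}.

\begin{theorem}\label{line_measure}
Let $f:\R\to\R$ and $S\subset\R$ be measurable, let $T\subset\R$ be arbitrary, and suppose that $f$ is $(S,T)$ shift continuous. Then $f$ is continuous at every $x$ for which $S\cap(x-T)$ is not null, and in particular at every point of $\ld{S}+\od{T}$.
\end{theorem}

\begin{theorem}\label{line_category}
Let $f:\R\to\R$ and $S\subset\R$ have the Baire property, let $T\subset\R$ be arbitrary, and suppose that $f$ is $(S,T)$ shift continuous. Then $f$ is continuous at every $x$ for which $S\cap(x-T)$ is of second category, and in particular at every point of $\bd{S}+\scp{T}$.
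\end{theorem}

\begin{remark}
The set $S\cap(x-T)$ lists the ways of writing $x=s+t$ with $s\in S$ and $t\in T$. Thus both theorems say that a discontinuity point has few such representations. This formulation needs no notion of density point, so it will give a local theorem in every locally compact Polish group, where \cite{PE} states only a global one.
\end{remark}

\begin{remark}
The set $S$ cannot be arbitrary as well. Let $H\supset\Q$ be a $\Q$-linear subspace of $\R$ of codimension one, and let $x\notin H$. The function $1_\Q$ is $(H,x+H)$ shift continuous, since the relevant shifts vanish identically. Here $S\cap(x-T)=H$, which has countably many cosets and so is neither null nor of first category.
\end{remark}

\section{Proofs and some remarks}

We need one definition and one lemma.

\begin{definition}
Let $a_k\to0$ in $G$. A set $N\subset G$ is \emph{$(a_k)$-free} if $N\cap(a_k+N)=\emptyset$ for every $k$.
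\end{definition}

\begin{lemma}\label{main_lemma}
Let $\ca$ be a $\sigma$-algebra on $G$ which is invariant under left and right translations. Let $f:G\to X$ be $\ca$-measurable and $(S,T)$ shift continuous, where $S\in\ca$ and $T\subset G$. If $f$ is discontinuous at $x$, then for some sequence $a_k\to0$ the set $S\cap(x-T)$ is covered by countably many $(a_k)$-free sets from $\ca$.
\end{lemma}

\begin{proof}
Choose a closed neighborhood $F$ of $f(x)$ and a sequence $a_k\to0$ with $f(a_k+x)\notin F$ for all $k$. Let $\{U_n\}$ be a countable basis of $\ct$, and put
\begin{align*}
A_n&:=\{s\in S\ |\ f(s+U_n)\subset F\},\\
N_n&:=\{s\in A_n\ |\ a_k+s\notin A_n\text{ for all }k\}.
\end{align*}
Each $N_n$ is $(a_k)$-free by its definition.

Let $D$ be a countable $\ct$-dense subset of $T$. Since $F$ is closed and $f(s+\cdot)$ is $\ct$-continuous for $s\in S$,
\[A_n=S\cap\bigcap_{d\in D\cap U_n}\bigl(f^{-1}(F)-d\bigr).\]
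Hence $A_n\in\ca$, and so $N_n=A_n\setminus\bigcup_k(-a_k+A_n)\in\ca$.

Finally, suppose that $x=s+t$ with $s\in S$ and $t\in T$. By continuity of $f(s+\cdot)$ at $t$, there is an $n$ with $t\in U_n$ and $s\in A_n$. For every $k$ we have $f(a_k+s+t)=f(a_k+x)\notin F$, so $a_k+s\notin A_n$. Thus $s\in N_n$.
\end{proof}

It remains to recall why free sets are negligible.

\subsection{Baire category case}

The following is the theorem of Piccard and Pettis \cite{PT}, with its usual proof.

\begin{lemma}\label{category_lemma}
If $G$ is a Baire space and $a_k\to0$, then every $(a_k)$-free set $N$ with the Baire property is of first category.
\end{lemma}

\begin{proof}
Otherwise $N$ differs from a non-empty open set $U$ by a set of first category. For large $k$ the open set $U\cap(a_k+U)$ is non-empty. It differs from $N\cap(a_k+N)=\emptyset$ by a set of first category, which is impossible in a Baire space.
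\end{proof}

\begin{proof}[Proof of theorem \ref{line_category}]
The first assertion follows from lemmas \ref{main_lemma} and \ref{category_lemma}. For the second, let $x=s_0+t_0$ with $s_0\in\bd{S}$ and $t_0\in\scp{T}$. Take an open $V\ni s_0$ with $V\setminus S$ of first category. The homeomorphism $t\mapsto x-t$ sends $t_0$ to $s_0$, so $V\cap(x-T)$ is of second category. Hence so is $S\cap(x-T)$.
\end{proof}

\subsection{Measurable case}

The following is the theorem of Steinhaus \cite{ST} and Weil. The proof is the well known one in \cite{SR}.

\begin{lemma}\label{measure_lemma}
If $G$ is a locally compact Polish group with left Haar measure $\mu$ and $a_k\to0$, then every measurable $(a_k)$-free set $N$ is null.
\end{lemma}

\begin{proof}
Otherwise there are a compact $K\subset N$ and an open $U\supset K$ with $\mu(U)<2\mu(K)$. For large $k$, the sets $K$ and $a_k+K$ are disjoint subsets of $U$, each of measure $\mu(K)$. This is a contradiction.
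\end{proof}

\begin{proof}[Proof of theorem \ref{line_measure}]
The first assertion follows from lemmas \ref{main_lemma} and \ref{measure_lemma}. For the second, let $x=s_0+t_0$ with $s_0\in\ld{S}$ and $t_0\in\od{T}$. A short enough interval $I$ centered at $s_0$ satisfies
\[\mes(I\setminus S)<\tfrac12\mes(I)<\mes^*\bigl(I\cap(x-T)\bigr),\]
so $S\cap(x-T)$ is not null.
\end{proof}

\section{Generalization to Polish groups}\label{group_section}

The three theorems of this section contain theorems 7, 8 and 9 of \cite{PE} respectively, together with the extensions to non-separable groups given in the footnotes there. We do not need $X$ to be separable. The converse half of the criterion is trivial: a continuous function on a Polish group is $(S,T)$ shift continuous for all $S$ and $T$, with $\ct$ the relative topology.

\begin{theorem}[Theorem \ref{line_measure} in locally compact groups]\label{group_measure}
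Let $G$ be a locally compact Polish group with left Haar measure $\mu$. Let $f:G\to X$ and $S\subset G$ be Haar measurable, let $T\subset G$ be arbitrary, and suppose that $f$ is $(S,T)$ shift continuous. Then $f$ is continuous at every $x$ for which $S\cap(x-T)$ is not null. In particular $f$ is continuous everywhere in each of the following cases, where $\mu^*$ and $\mu_*$ denote outer and inner measure:
\begin{enumerate}
\item $\mu(S^c)=0$ and $\mu^*(T)>0$.
\item $\mu(S)>0$ and $\mu_*(T^c)=0$.
\item $G$ is compact, $\mu(G)=1$ and $\mu(S)+\mu^*(T)>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from lemmas \ref{main_lemma} and \ref{measure_lemma}. Now suppose that $S\cap(x-T)$ is null for some $x$. The map $s\mapsto-s+x$ preserves measurable sets and null sets, and it preserves $\mu$ if $G$ is compact. It therefore carries $S\setminus(x-T)$ to a measurable subset of $T^c$ which is conull in case (1), has positive measure in case (2), and has measure $\mu(S)$ in case (3). Each of these contradicts the assumption on $T$.
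\end{proof}

\begin{theorem}[Theorem \ref{line_measure} in Abelian groups]\label{group_universal}
Let $G$ be a completely metrizable Abelian group. Every universally measurable, $(G,G)$ shift continuous function $f:G\to X$ is continuous.
\end{theorem}

Here the place of lemma \ref{measure_lemma} is taken by a coin tossing argument, due to Christensen \cite{CH}.

\begin{lemma}\label{universal_lemma}
If $G$ is a completely metrizable Abelian group and $a_k\to0$, then $G$ is not a countable union of universally measurable $(a_k)$-free sets.
\end{lemma}

\begin{proof}
Let $\rho$ be a complete compatible metric. Passing to a subsequence, we may assume that $\rho(u,u+a_k)<2^{-k}$ for each of the finitely many subset sums $u$ of $a_1,\dots,a_{k-1}$. Then $\varphi(\alpha):=\sum_k\alpha_ka_k$ converges uniformly and defines a continuous map $\varphi:\{0,1\}^\N\to G$. Let $\lambda$ be the fair coin measure on $\{0,1\}^\N$. It suffices to show that $B:=\varphi^{-1}(N)$ is $\lambda$-null whenever $N$ is universally measurable and $(a_k)$-free.

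The set $B$ is $\lambda$-measurable, because $N$ is measurable for $\lambda\circ\varphi^{-1}$. Let $\sigma_k$ be the measure preserving map which flips the $k$th coordinate. Since $G$ is Abelian, $\varphi(\sigma_k\alpha)=\pm a_k+\varphi(\alpha)$, and so $B\cap\sigma_kB=\emptyset$. Given $\eps>0$, take a set $C$ depending on finitely many coordinates with $\lambda(B\triangle C)<\eps$. For large $k$ we have $\sigma_kC=C$, and hence $2\lambda(B)=\lambda(B\triangle\sigma_kB)<2\eps$.
\end{proof}

\begin{proof}[Proof of theorem \ref{group_universal}]
At a discontinuity point, lemma \ref{main_lemma} with $S=T=G$ would give a cover of $G$ contradicting lemma \ref{universal_lemma}.
\end{proof}

\begin{theorem}[Theorem \ref{line_category} in Polish groups]\label{group_category}
Let $G$ be a Polish group, or any metrizable group which is a Baire space. Let $f:G\to X$ and $S\subset G$ have the Baire property, let $T\subset G$ be arbitrary, and suppose that $f$ is $(S,T)$ shift continuous. Then $f$ is continuous at every $x$ for which $S\cap(x-T)$ is of second category, and in particular at every point of $\bd{S}+\scp{T}$.
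\end{theorem}

\begin{proof}
The proof of theorem \ref{line_category} applies word for word.
\end{proof}

\section{Stochastic processes application}\label{process_section}

The criterion is now proved. In \cite{PE} its versions for stochastic processes are obtained by running the proof again in a more delicate form. We show that they can be deduced from the criterion itself.

In this section $G$ is Polish and $X$ is separable, and we treat two settings together. In the first, \emph{measurable} means having the Baire property and \emph{negligible} means of first category. In the second, $G$ is locally compact and both words refer to left Haar measure $\mu$. In both, ``a.e.'' means outside a negligible set.

\begin{theorem}\label{ae_thm}
Let $f:G\to X$ and $S\subset G$ be measurable, and let $T\subset G$ carry a second countable topology $\ct$. Let $g:S\times T\to X$ be such that $g(s,\cdot)$ is $\ct$-continuous for each $s\in S$, and $g(\cdot,t)=f(\cdot+t)$ a.e.\ on $S$ for each $t\in T$. Then there are a function $h:G\to X$ equal to $f$ a.e., and a set $S_0\subset S$ with $S\setminus S_0$ negligible, such that
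\[g(s,t)=h(s+t)\qquad\text{for all }s\in S_0,\ t\in T.\]
The function $h$ is continuous at every $x$ for which $S\cap(x-T)$ is not negligible. In particular, it is continuous everywhere if $S^c$ is negligible and $T$ is not.
\end{theorem}

This contains theorems 3, 5, 10 and 12 and remark 3 of \cite{PE}.

For the dichotomy, consider an $X$-valued process $(\xi_t)_{t\in G}$ on a standard probability space. It is \emph{measurable} if it has a jointly measurable modification, and \emph{stationary} if the finite dimensional distributions of $(\xi_{s+t})_t$ do not depend on $s$. A modification of $(\xi_t)_{t\in T}$ is \emph{natural} \cite{TS,PE} if almost all of its paths are continuous in one second countable topology on $T$. The following statement covers theorems 4 and 11 of \cite{PE}.

\begin{theorem}\label{stationary_thm}
Let $(\xi_t)_{t\in G}$ be a measurable stationary process on a locally compact Polish group. If $(\xi_t)_{t\in T}$ has a natural modification for some non-null $T\subset G$, measurable or not, then $(\xi_t)_{t\in G}$ has a modification with continuous paths.
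\end{theorem}

The function $h$ of theorem \ref{ae_thm} will be an approximate limit of $f$, so here we do need a notion of density. The next lemma supplies one. Its measurable case is a variant of lemma 12 in \cite{PE}, credited there to Tsirelson. We use the standard fact that left and right translations act continuously on $L_1(\mu)$.

\begin{lemma}\label{filter_lemma}
Given measurable sets $A_1,A_2,\ldots\subset G$, there is a proper filter $\Phi$ on $G$, containing the complements of all negligible sets, such that $A_i-s\in\Phi$ for each $i$ and a.e.\ $s\in A_i$.
\end{lemma}

\begin{proof}
For category, take $\Phi:=\{B\ |\ 0\in\bd{B}\}$. If $A_i$ differs from an open set $U$ by a set of first category, then $A_i-s\in\Phi$ for every $s\in U$.

For measure, we may split the $A_i$ and discard null sets, and so assume that they are Borel sets of finite measure. Choose compact neighborhoods $V_j$ of $0$ such that $\mu\{s\in A_i\ |\ v+s\notin A_i\}\le2^{-j}$ for $v\in V_j$ and $i\le j$. Let $m_j$ be the normalized restriction of $\mu$ to $V_j$, and let $\Phi$ be generated by the measurable sets $B$ with $m_j(B)\to1$. By Fubini's theorem,
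\[\int_{A_i}\bigl(1-m_j(A_i-s)\bigr)\,d\mu(s)\le2^{-j}\qquad(j\ge i).\]
These bounds are summable in $j$, so the integrand tends to $0$ for a.e.\ $s\in A_i$.
\end{proof}

\begin{proof}[Proof of theorem \ref{ae_thm}]
Let $\{U_n\}$ be a countable basis of $\ct$, and let $\{F_m\}$ be the closures of the sets in a countable basis of $X$. Every point of $X$ has a neighborhood basis consisting of sets $F_m$. The sets
\[A_{nm}:=\{s\in S\ |\ g(s,U_n)\subset F_m\}\]
are measurable, since as in lemma \ref{main_lemma} it suffices to test a countable dense subset of $U_n$. Apply lemma \ref{filter_lemma} to all the sets $A_{nm}$ and $f^{-1}(F_m)$. Let $h(y)$ be the limit of $v\mapsto f(v+y)$ along $\Phi$ if this limit exists, and $f(y)$ otherwise. For a.e.\ $y$ we have $f^{-1}(F_m)-y\in\Phi$ whenever $f(y)\in F_m$. Hence $h=f$ a.e.

Let $S_0$ consist of those $s\in S$ for which $A_{nm}-s\in\Phi$ whenever $s\in A_{nm}$. Then $S\setminus S_0$ is negligible. Fix $s\in S_0$, $t\in T$ and a neighborhood $F_m$ of $g(s,t)$. Choose $n$ with $t\in U_n$ and $s\in A_{nm}$. Then
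\[f(v+s+t)=g(v+s,t)\in F_m\qquad\text{for a.e. }v\in A_{nm}-s,\]
and these $v$ form a member of $\Phi$. Thus $h(s+t)=g(s,t)$. In particular the measurable function $h$ is $(S_0,T)$ shift continuous, and theorem \ref{group_measure} or \ref{group_category} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{stationary_thm}]
Regard $X$ as a subspace of $[0,1]^\N$, and let $f(\omega,t)$ be a jointly measurable modification of the process. Let $\ct$ be the topology of the natural modification. Enlarging $\ct$, we may assume that it contains the relative topology of $T$ in $G$. Let $D\subset T$ be countable and $\ct$-dense, and let $C\subset X^D$ consist of the restrictions to $D$ of the $\ct$-continuous functions $T\to X$.

The random element $(\xi_d)_{d\in D}$ lies in $C$ almost surely. The probability space is standard, so by the ordinary Lusin theorem this element lies almost surely in a $\sigma$-compact, hence Borel, set $C_0\subset C$. By stationarity and Fubini's theorem, for almost every $\omega$ the set
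\[S_\omega:=\{s\in G\ |\ (f(\omega,s+d))_{d\in D}\in C_0\}\]
is conull. Fix such an $\omega$. For $s\in S_\omega$, let $g(s,\cdot)$ be the $\ct$-continuous extension of $f(\omega,s+\cdot)|_D$ to $T$. Given $t\in T$, choose $d_k\in D$ converging to $t$ in $\ct$, and hence in $G$. The functions $f(\omega,\cdot+d_k)$ converge to $g(\cdot,t)$ pointwise on $S_\omega$. By continuity of translations, applied to each coordinate, they also converge to $f(\omega,\cdot+t)$ in measure on compact sets. Hence $g(\cdot,t)=f(\omega,\cdot+t)$ a.e. By theorem \ref{ae_thm}, $f(\omega,\cdot)$ is a.e.\ equal to a continuous function $h(\omega,\cdot):G\to X$. For the exceptional $\omega$, let $h$ be a fixed constant.

It remains to check that $h$ is a modification of the process. Let $f_i$ and $h_i$ be the coordinates of $f$ and $h$, and let $m_j$ be the normalized restrictions of $\mu$ to compact neighborhoods shrinking to $0$. For almost every $\omega$ and all $t$ we have $h_i(\omega,t)=\lim_j\int f_i(\omega,t+v)\,dm_j(v)$, so $h$ is jointly measurable. In the same way, using bounded convergence,
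\[\E|h_i(\cdot,t)-f_i(\cdot,t)|=\lim_j\int\E|f_i(\cdot,t+v)-f_i(\cdot,t)|\,dm_j(v).\]
The left side vanishes for a.e.\ $t$ by Fubini's theorem, and the right side does not depend on $t$ by stationarity. So both vanish for every $t$.
\end{proof}

\section{Open problems}

Two of the questions raised in \cite{PE} bear directly on the argument above. We do not settle either of them.
\begin{enumerate}
\item Does theorem \ref{group_universal} hold in non-Abelian Polish groups? By lemma \ref{main_lemma} it holds in every group which satisfies the conclusion of lemma \ref{universal_lemma}. For homomorphisms between Polish groups the answer is positive, by a theorem of Rosendal \cite{RO1}.
\item Does theorem \ref{stationary_thm}, with $T=G$, hold without local compactness? The measure in the proof of lemma \ref{universal_lemma} depends on the sequence $(a_k)$, and hence on the path, so it cannot simply replace Haar measure in our use of Fubini's theorem.
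\end{enumerate}

\end{document}
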